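\documentclass[12pt,sumlimits,intlimits]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}

\numberwithin{equation}{section}
\title{On the Hilbert-Schmidt stability of Hall's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Eckhardt and Shulman proved that Hall's group $\mathbb{H}_3(\Z[\frac12])\rtimes\Z$ is Hilbert-Schmidt stable but not permutation stable. We give a short proof of their theorem, which uses only the character criterion of Hadwin and Shulman and textbook harmonic analysis. One commutator formula locates the support of a character, and rounding to roots of unity then approximates it by traces on finite-by-cyclic quotients. The proof works with any integer $m\geq2$ in place of $2$.
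\end{abstract}
\maketitle

\section{Introduction}

Two unitary matrices that almost commute in the normalized Hilbert-Schmidt norm are near a commuting pair \cite{Glebsky}, and the same is true of two permutations in the normalized Hamming distance \cite{AP}. In the terminology recalled in Section \ref{sec:prelim}, the group $\Z^2$ is both \emph{Hilbert-Schmidt stable} (HS-stable) and \emph{permutation stable}. For amenable groups the first property is decided by a criterion of Hadwin and Shulman \cite{HS}:

\medskip

{\it HS-stability holds exactly when all characters of the group can be approximated pointwise using finite dimensional representations.}

\medskip

This criterion yields HS-stability of finitely generated virtually nilpotent groups \cite{LV} (see also \cite{ES} for nilpotent groups) and of finitely generated groups $A\rtimes\Z$ with $A$ abelian \cite{Yaari}. It can fail for finitely generated, residually finite, nilpotent-by-cyclic groups \cite{Eckhardt}.

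The first finitely generated amenable group shown to be HS-stable but not permutation stable is a group of P. Hall \cite{Hall}, which belongs to neither of the two stable classes above. This is the main result of Eckhardt and Shulman \cite[Theorem 5.23]{ES}, and it is the case $m=2$ of the following statement.

\bigskip

{\bf Theorem \ref{thm:main}.} Let $m\geq 2$ be an integer, and let $\beta$ be the automorphism of the Heisenberg group $\mathbb{H}_3(\Z[\frac1m])$ given by
\begin{equation*}
\beta\left(\begin{bmatrix}1&x&z\\0&1&y\\0&0&1\end{bmatrix}\right)=\begin{bmatrix}1&mx&z\\0&1&y/m\\0&0&1\end{bmatrix}.
\end{equation*}
The finitely generated amenable group $\mathbb{H}_3(\Z[\frac1m])\rtimes_\beta\Z$ is HS-stable and is not permutation stable.

\bigskip

The proof in \cite{ES}, the only earlier one we know, passes to twisted group C*-algebras and their crossed products. It relies on theorems of Packer, B\'edos and Thomsen about uniqueness of traces, on the structure of homogeneous C*-algebras, and on a classification of the subgroups of $\Z[\frac12]$. It also needs the density of periodic measures on a solenoid, obtained there from metric estimates and Hahn-Banach separation.

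We replace all of this by two direct steps, carried out in Section \ref{sec:hall}. Proposition \ref{prop:support} shows that a character either factors through a finite-by-cyclic quotient or lives on the Heisenberg group. In the second case it is a homomorphism in $z$ times a positive definite function of $(x,y)$. Lemma \ref{lem:round} approximates the latter function by an explicit formula.

Several ideas are borrowed. As in \cite{ES}, we sort characters by their restriction to the center and use $(m^N-1)$th roots of unity. Proving that a character vanishes by means of central commutators goes back at least to Howe \cite{Howe}, and doing so by means of orthogonal conjugates is an argument of Bekka \cite{Bekka}. Characters supported on the center were approximated in \cite[Theorem 7]{HS}. Lemma \ref{lem:round} is a Fourier transformed form of the density of periodic measures proved in \cite{ES}, and much more generally in \cite{Yaari}; closing up long orbit segments for this purpose is classical \cite{Parth}. Permutation instability is an explicit version of the argument of Becker, Lubotzky and Thom for Abels' group \cite[Corollary 8.7]{BLT}. We prove what we need of these results, so none of them is assumed.

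\section{Preliminaries}\label{sec:prelim}

\subsection{Group preliminaries}
All groups are countable and discrete. Write $\tr_k$ for the normalized trace on the matrix algebra $M_k$. The unitary group $\mathcal U(k)$ carries the metric $d(U,V)=\tr_k((U-V)^*(U-V))^{1/2}$. For a finite set $F$, the group $\Sym(F)$ carries the metric $d(\sigma,\rho)=|\{f:\sigma f\neq\rho f\}|/|F|$.

An \textbf{approximate homomorphism} of a group $\Gamma$ is a sequence of maps $\sigma_n:\Gamma\to K_n$ into metric groups with $d(\sigma_n(gh),\sigma_n(g)\sigma_n(h))\to0$ for all $g,h\in\Gamma$. We call $\Gamma$ \textbf{HS-stable} if, whenever the $K_n$ are unitary groups, each approximate homomorphism admits homomorphisms $\rho_n:\Gamma\to K_n$ with $d(\sigma_n(g),\rho_n(g))\to0$ for all $g$. Using symmetric groups instead defines \textbf{permutation stability}.

A \textbf{trace} is a conjugation invariant positive definite function with value $1$ at the identity, and a \textbf{character} is an extreme trace. Extending a positive definite function on a subgroup by zero gives a positive definite function on the whole group.

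Call a trace \textbf{approximable} if it is a pointwise limit of functions $\tr_k\circ\pi$, where $\pi:\Gamma\to\mathcal U(k)$ is a homomorphism and $k$ may vary. Approximable traces form a closed set, which is convex because one may take direct sums.

\begin{theorem}[{\cite[Theorem 4 and Lemma 1]{HS}}]\label{thm:HS}
An amenable group is HS-stable if and only if all of its characters are approximable.
\end{theorem}

\subsection{Operator algebraic preliminaries}
For a trace $\tau$ on $\Gamma$ let $\pi_\tau$ be the GNS representation and $\xi$ its cyclic unit vector, so that $\tau(g)=\la\pi_\tau(g)\xi,\xi\ra$. If $\tau=1$ on a normal subgroup $L$, then $\pi_\tau(L)$ fixes $\xi$ and $\tau$ descends to $\Gamma/L$. If $\tau$ is a character, then $\pi_\tau(\Gamma)''$ is a factor \cite[\S 6.8]{Dixmier}. Central elements then act as scalars, so
\begin{equation}\label{eq:central}
\tau(zg)=\tau(z)\tau(g)\qquad\text{for }z\in Z(\Gamma),\ g\in\Gamma.
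\end{equation}
The next two facts are standard.

\begin{lemma}\label{lem:virtcentral}
If $Z(\Gamma)$ has finite index in $\Gamma$, then every trace on $\Gamma$ is approximable.
\end{lemma}
\begin{proof}
By the Krein-Milman theorem it suffices to treat a character $\tau$. As $\pi_\tau(Z(\Gamma))$ consists of scalars, the factor $\pi_\tau(\Gamma)''$ is finite dimensional. It is therefore some $M_k$, whose only tracial state is $\tr_k$, and $\tau=\tr_k\circ\pi_\tau$.
\end{proof}

\begin{lemma}\label{lem:coset}
If a character $\tau$ is constant and non-zero on a coset $gL$ of a normal subgroup $L$, then $\tau=1$ on $L$.
\end{lemma}
\begin{proof}
Let $\eta$ be the vector of least norm in the closed convex hull of $\pi_\tau(L)\xi$. It is fixed by $L$, and it is non-zero because $\la\pi_\tau(g)\eta,\xi\ra=\tau(g)$. The space of $L$-fixed vectors is invariant under both $\pi_\tau(\Gamma)$ and its commutant. The projection onto it is thus a non-zero central element of the factor $\pi_\tau(\Gamma)''$, so it is the identity.
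\end{proof}

\section{Hall's group}\label{sec:hall}

\subsection{Algebraic prerequisites}
Fix an integer $m\geq2$ and put $R=\Z[\frac1m]$ and $H=\mathbb H_3(R)$. We write the matrices in $H$ as triples $(x,y,z)\in R^3$, so that
\begin{align}
(a,b,c)(x,y,z)&=(a+x,\ b+y,\ c+z+ay),\label{eq:mult}\\
(a,b,c)(x,y,z)(a,b,c)^{-1}&=(x,\ y,\ z+ay-bx).\label{eq:conj}
\end{align}
Let $\beta(x,y,z)=(mx,y/m,z)$, and let $G=H\rtimes_\beta\la t\ra$, where $t$ has infinite order and $tht^{-1}=\beta(h)$. We also write $\beta(x,y)=(mx,y/m)$ on $R^2$. The elements $(0,0,z)$ are central in $G$. The group $G$ is solvable, hence amenable. It is generated by $t$, $(1,0,0)$ and $(0,1,0)$: conjugates by powers of $t$ generate all $(x,0,0)$ and $(0,y,0)$, and commutators of these give all $(0,0,z)$.

Each ideal $J$ of $R$ gives two normal subgroups of $G$,
\begin{equation*}
H_J=\{(x,y,z):x,y,z\in J\}\quad\text{and}\quad B_J=\{(x,y,z):x,y\in J,\ z\in R\}.
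\end{equation*}

\begin{lemma}\label{lem:cong}
A trace on $G$ that equals $1$ on $H_J$, for some ideal $J\neq0$, is approximable.
\end{lemma}
\begin{proof}
Choose a positive integer $k\in J$. The group $R$ is the increasing union of the cyclic groups $m^{-j}\Z$, so $|R/J|\leq k$. Hence $m^n\equiv1$ modulo $J$ for some $n\geq1$, and $t^n$ generates a central subgroup of finite index in $G/H_J=\mathbb H_3(R/J)\rtimes\Z$. Apply Lemma \ref{lem:virtcentral}.
\end{proof}

\subsection{Periodic approximation}
Put $q_N=m^N-1$ for $N\geq2$. Then $R/q_NR=\Z/q_N\Z$, and $\beta^N$ acts trivially on $(R/q_NR)^2$.

\begin{lemma}\label{lem:round}
Every $\beta$-invariant trace $\phi$ on the abelian group $R^2$ is the pointwise limit of $\beta$-invariant traces $\phi_N$ that equal $1$ on $(q_NR)^2$.
\end{lemma}
\begin{proof}
By Bochner's theorem, $\phi(v)=\int\omega(v)\,d\mu(\omega)$ for a probability measure $\mu$ on the dual group of $R^2$. Fix $N$ and put $e_1=(1,0)$ and $e_2=(0,m^{-N})$. Modulo $q_N$ these form the standard basis of $(\Z/q_N\Z)^2$. So for each $\omega$ there is a unique homomorphism $\omega_N:R^2\to\T$, trivial on $(q_NR)^2$, such that $\omega_N(e_i)$ is $\omega(e_i)$ with its argument rounded down to a multiple of $2\pi/q_N$. The map $\omega\mapsto\omega_N$ is Borel, and
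\begin{equation}\label{eq:round}
|\omega_N(ae_1+be_2)-\omega(ae_1+be_2)|\leq\frac{2\pi(|a|+|b|)}{q_N}\qquad\text{for }a,b\in\Z.
\end{equation}
Define
\begin{equation*}
\phi_N(v)=\frac1N\sum_{j=0}^{N-1}\int\omega_N(\beta^jv)\,d\mu(\omega).
\end{equation*}
This is a trace equal to $1$ on $(q_NR)^2$. It is $\beta$-invariant because $\beta^N$ is trivial modulo $q_N$.

Given $v=(x,y)$, choose $c\geq1$ with $m^cx,m^cy\in\Z$. The coefficients in
\begin{equation*}
\beta^jv=m^jx\,e_1+m^{N-j}y\,e_2
\end{equation*}
are integers when $c\leq j\leq N-c$, and at most $2c$ indices $j\in\{0,\dots,N-1\}$ lie outside this range. Since $\phi(v)=\int\omega(\beta^jv)\,d\mu$ for every $j$, and $\sum_{j=0}^{N-1}m^j\leq q_N$, we get from (\ref{eq:round}) that
\begin{equation*}
N|\phi_N(v)-\phi(v)|\leq 4c+\frac{2\pi}{q_N}\sum_{j=c}^{N-c}\big(m^j|x|+m^{N-j}|y|\big)\leq 4c+2\pi(|x|+|y|).\qedhere
\end{equation*}
\end{proof}

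\subsection{The support of a character}
For a character $\tau$ of $G$, the function $\chi(z)=\tau(0,0,z)$ is a homomorphism $R\to\T$ by (\ref{eq:central}). Let
\begin{equation*}
I=\{r\in R:\chi(rs)=1\text{ for all }s\in R\}
\end{equation*}
be the largest ideal on which $\chi$ is trivial.

\begin{proposition}\label{prop:support}
Either $\tau$ vanishes on $G\setminus B_I$, or $\tau=1$ on $H_J$ for some ideal $J\neq0$.
\end{proposition}
\begin{proof}
By (\ref{eq:conj}) and (\ref{eq:central}) we have $\tau(x,y,z)=\chi(ay-bx)\tau(x,y,z)$ for all $a,b\in R$. Thus $\tau$ vanishes on $H\setminus B_I$.

Suppose that $\tau(g)\neq0$ for some $g=ht^n$ with $h\in H$ and $n\neq0$. For $u=(x,y,0)$ we have $ugu^{-1}=u\cdot h\beta^n(u)^{-1}h^{-1}\cdot g$, so (\ref{eq:mult}) and (\ref{eq:conj}) give
\begin{equation}\label{eq:key}
ugu^{-1}=\big((1-m^n)x,\ (1-m^{-n})y,\ z\big)\,g\qquad\text{for some }z\in xR+yR.
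\end{equation}

Assume that $I=0$, and let $g_x$ be the conjugate of $g$ by $(x,0,0)$. For $x\neq x'$, the element $g_xg_{x'}^{-1}$ lies in $H\setminus B_I$ by (\ref{eq:key}), so $\tau(g_{x'}^{-1}g_x)=\tau(g_xg_{x'}^{-1})=0$. The infinitely many vectors $\pi_\tau(g_x)\xi$ are therefore orthonormal. Each has inner product $\tau(g)\neq0$ with $\xi$, contradicting Bessel's inequality.

Hence $J=(1-m^n)I=(1-m^{-n})I$ is a non-zero ideal. Letting $x$ and $y$ range over $I$ in (\ref{eq:key}), we see that each element of $H_Jg$ is a conjugate of $g$ times some $(0,0,z')$ with $z'\in I$. As $\chi(z')=1$, the character $\tau$ is constant on $H_Jg$. By Lemma \ref{lem:coset}, $\tau=1$ on $H_J$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every integer $m\geq2$, the finitely generated amenable group $G=\mathbb H_3(\Z[\frac1m])\rtimes_\beta\Z$ is HS-stable and is not permutation stable.
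\end{theorem}
\begin{proof}
\emph{HS-stability.} Let $\tau$ be a character of $G$, with $\chi$ and $I$ as above. By Theorem \ref{thm:HS} we must show that $\tau$ is approximable. By Proposition \ref{prop:support} and Lemma \ref{lem:cong} we may assume that $\tau$ vanishes off $B_I$. On $H$ we have
\begin{equation*}
\tau(x,y,z)=\chi(z)\phi(x,y),\qquad\text{where }\phi(x,y)=\tau(x,y,0).
\end{equation*}
Since $\chi$ is trivial on $I$, (\ref{eq:mult}) shows that $\phi$ is positive definite on $I^2=I\times I$. It vanishes elsewhere, so it is a trace on $R^2$, and conjugating by $t$ shows that it is $\beta$-invariant. Take $\phi_N\to\phi$ as in Lemma \ref{lem:round}.

Next choose homomorphisms $\chi_N:R\to\T$ converging pointwise to $\chi$, and non-zero ideals $I_N$ with $I\subseteq I_N\subseteq\ker\chi_N$. If $I\neq0$, take $\chi_N=\chi$ and $I_N=I$. If $I=0$, note that the homomorphisms which are trivial on some non-zero ideal form a subgroup of $\widehat R$. This subgroup separates the points of $R$, since the quotients $R/q_NR$ do, and so it is dense by Pontryagin duality.

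Define
\begin{equation*}
\tau_N(x,y,z)=\chi_N(z)\phi_N(x,y)\ \text{ on }B_{I_N},\qquad \tau_N=0\ \text{ on }G\setminus B_{I_N}.
\end{equation*}
By (\ref{eq:mult}) and (\ref{eq:conj}), the first factor is a homomorphism on $B_{I_N}$, the second is positive definite, and both are invariant under conjugation by $G$. So $\tau_N$ is a trace on $G$. It equals $1$ on $H_J$ for $J=q_NI_N$, so it is approximable by Lemma \ref{lem:cong}.

Finally, $\tau_N\to\tau$ on $B_I$, because $B_I\subseteq B_{I_N}$. On $H\setminus B_I$ we have $|\tau_N(x,y,z)|\leq|\phi_N(x,y)|\to0$, and off $H$ all of these traces vanish. Thus $\tau_N\to\tau$ pointwise, and $\tau$ is approximable.

\medskip

\emph{Permutation instability.} Let $w=(0,0,1/m)$, and let $(F_n)$ be a left F\o lner sequence in the amenable group $G/\la w^m\ra$. For $g\in G$ choose $\sigma_n(g)\in\Sym(F_n)$ that sends $f$ to $gf$ whenever $gf\in F_n$. The F\o lner property makes $(\sigma_n)$ an approximate homomorphism. Since $w\notin\la w^m\ra$, we have
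\begin{equation}\label{eq:folner}
d(\sigma_n(w),\id)\to1,\qquad\text{while}\qquad d(\sigma_n(w^m),\id)=0.
\end{equation}
Now let $\rho:G\to\Sym(F)$ be any homomorphism, with $F$ finite. The image of $\{(0,0,z):z\in R\}$ is a finite abelian group in which every element is an $m$th power, so its order is prime to $m$. Hence $\rho(w)$ and $\rho(w^m)$ generate the same cyclic group and have the same fixed points. In particular $d(\rho(w),\id)=d(\rho(w^m),\id)$. By (\ref{eq:folner}), no sequence of homomorphisms can be asymptotic to $(\sigma_n)$ at both $w$ and $w^m$.
\end{proof}

\end{document}
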